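\documentclass[journal,a4paper,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\usepackage[nocompress]{cite}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\E}{\mathbb E}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\U}{\mathcal U_q}
\newcommand{\Pq}{\mathcal P_q}
\newcommand{\Kq}{\mathcal K_q}
\newcommand{\B}{\mathcal B}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sgn}{\operatorname{sgn}}
\title{Polyphase Sequences for Prescribed Beams\\ and Low Sidelobes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The beam pattern of a phase-only linear array is the power spectrum of a polyphase sequence. Du recently showed that a fixed finite alphabet cannot approach an ideal flat-top beam, and asked for the least ripple available at a given leakage. We determine all patterns that a fixed phase alphabet can approach. For every $q\ge2$, a continuous function is a uniform limit of power spectra of $q$-phase sequences if and only if it is the spectral density of a stationary $q$-phase process. The attainable patterns therefore form a convex set, which gives the exact limiting trade-off between ripple and leakage. The ripple can be driven to zero at a leakage of at most $q^{-3+o(1)}$, and the exponent $3$ is sharp in the limit of narrow beams. For growing alphabets, we prove that there are sequences of every length $N$, with about $N^{1/4}$ phases, whose peak sidelobe level is $O(N^{1/4}\log N)$. The best known exponent had been $1/2$ since the 1960s.
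\end{abstract}

\section{Introduction}
A uniform linear array driven through phase shifters radiates the power spectrum of a polyphase sequence. Shaping a beam means shaping this spectrum or, equivalently, the aperiodic autocorrelation of the sequence. Broadcasting calls for a spectrum that is flat on the whole band. Sector coverage calls for one that is flat on a sub-band and small elsewhere. Pulse compression calls for uniformly small autocorrelation sidelobes. In each case the hardware favors a small number of phases.

These goals are much easier to meet on average. A complementary set~\cite{Golay,TsengLiu} has a perfectly flat average spectrum, although its members do not. Exploiting an average, however, takes several time slots or polarizations. This paper studies how closely a single sequence can imitate an ensemble.

\subsection{Related work}
\emph{Flat-top beams.}
Du~\cite{Du} proved that passband ripple and stopband leakage cannot both tend to zero over a fixed finite alphabet, while they can for the step-chirp sequences of~\cite{DuJiang}, whose alphabets grow. The second problem posed in~\cite{Du} asks for lower bounds on the ripple of polyphase sequences under a leakage constraint, and for sequences approaching them. A related obstruction is known for random sequences: a finitely valued stationary process with a spectral gap is periodic~\cite{BSW}.

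\emph{Flat spectra.}
Kahane~\cite{Kahane} obtained unimodular sequences whose normalized spectra tend uniformly to $1$, and Bombieri and Bourgain~\cite{BB} improved the rate. Binary sequences with spectra between two positive constants were found in~\cite{BBMST}. Two recent preprints of OpenAI~\cite{OAI1,OAI2} give binary sequences with unbounded merit factor, and then with spectra tending uniformly to $1$. These preprints are the closest earlier work to Section~\ref{sec:finite}. They treat the constant target and the binary alphabet.

\emph{Peak sidelobe level.}
The search for unimodular sequences with all sidelobes at most $1$ goes back to Golomb and Scholtz~\cite{GS}. Frank sequences~\cite{Frank} have peak sidelobe level asymptotic to $\sqrt N/\pi$~\cite{Turyn}, and the other classical families also have order $\sqrt N$~\cite{MowLi,Schmidt}. Numerical optimization suggests that much lower levels are possible~\cite{SBP}. To our knowledge, no bound $O(N^\alpha)$ with $\alpha<1/2$ had been proved, even with arbitrary phases.

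\subsection{Question and contributions}
We ask which spectra and autocorrelations are available to a sequence with $q$ equally spaced phases.
\begin{enumerate}
\item \emph{All patterns of a fixed alphabet.} The uniform limits of $q$-phase patterns are exactly the continuous spectral densities of stationary $q$-phase processes (Theorem~\ref{thm:main}). In particular, the average pattern of any set of sequences is approached by single sequences over the same alphabet.
\item \emph{The flat-top trade-off.} We obtain an exact variational formula for the trade-off sought in~\cite{Du} (Corollary~\ref{cor:trade}). The ripple vanishes once the permitted leakage exceeds a threshold. This threshold is at most $q^{-3+o(1)}$, with a matching exponent in the limit of narrow beams (Theorem~\ref{thm:cubic}). One bit of phase resolution is thus worth about $9$~dB, compared with $6$~dB for independent quantization errors.
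\item \emph{Sidelobes of order $N^{1/4+o(1)}$.} With $q\ge N^{1/4}$ phases, the peak sidelobe level can be $O(N^{1/4}\log N)$ (Theorem~\ref{thm:psl}).
\end{enumerate}
These are existence results. The sequences are not given in closed form, and we prove no convergence rate in Theorem~\ref{thm:main}.

Section~\ref{sec:prelim} fixes the model and states the standard results that we use. Sections~\ref{sec:finite}, \ref{sec:flat} and~\ref{sec:psl} treat the three contributions in turn, and the last of these can be read independently of the other two. Section~\ref{sec:end} lists open problems. The lemmas are proved in the appendices.

\emph{Notation.}
We write $\T=\R/\Z$, $\e(t)=\exp(2\pi it)$, and $\|f\|$ for the distance from $f$ to $\Z$. The set of $q$th roots of unity is $\U$, its elements are called letters, and its convex hull is $\Pq$. The set $\Pq$ contains $0$ and is closed under multiplication. For $q\ge3$ it contains the disc of radius $\cos(\pi/q)\ge\frac12$. A \emph{frequency} of a trigonometric polynomial $G$ on $\T^d$ is an $a\in\Z^d$ with $\widehat G(a)\ne0$. An integer vector is \emph{primitive} if its coordinates have greatest common divisor $1$.

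\section{Preliminaries}\label{sec:prelim}

\subsection{Beam patterns and design criteria}
For $\mathbf x\in\mathbb C^N$, extended by zeros, put
\[
X_N(f)\triangleq\frac1{\sqrt N}\sum_{n=0}^{N-1}x_n\e(-nf),\qquad r_k(\mathbf x)\triangleq\sum_nx_{n+k}\overline{x_n}.
\]
The \emph{pattern} of $\mathbf x\in\U^N$ is $|X_N(f)|^2=N^{-1}\sum_kr_k(\mathbf x)\e(-kf)$, a probability density on $\T$. Its \emph{peak sidelobe level} is $\max_{0<k<N}|r_k(\mathbf x)|$.

Let $\B\subset\T$ be an interval of length $\gamma\in(0,1)$. As in~\cite{Du}, the leakage of a probability density $g$, and its ripple when $L(g)<1$, are
\[
L(g)\triangleq\int_{\B^c}g,\qquad F(g)\triangleq\frac{\gamma}{(1-L(g))^2}\int_\B\Bigl(g-\frac{1-L(g)}\gamma\Bigr)^2 .
\]
For $g=|X_N|^2$ we write $L_N$ and $F_N$.

\subsection{Connection to stationary processes}
\begin{definition}
$\Kq$ is the set of continuous functions $g$ on $\T$ for which some stationary process $(\xi_n)_{n\in\Z}$ with values in $\U$ satisfies $\E\,\xi_k\overline{\xi_0}=\int g(f)\e(kf)\dd f$ for all $k$.
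\end{definition}

\begin{proposition}\label{prop:K}
(a) $\Kq$ is the uniform closure of the convex hull of all $q$-phase patterns, of all lengths.

(b) Let $p$ be a continuous probability density. If $q\ge3$, then $\cos^2(\pi/q)\,p+\sin^2(\pi/q)\in\Kq$. If $p$ is even, then $(p+1)/2\in\mathcal K_2$.
\end{proposition}
\begin{IEEEproof}
(a) The stationary laws on $\U^{\Z}$ form a convex, weakly compact set, so $\Kq$ is convex and closed. Given $\mathbf x\in\U^N$, concatenate copies of $\mathbf x$ multiplied by independent uniform letters, and shift by a uniform residue modulo $N$. This process has correlations $r_k(\mathbf x)/N$, so every pattern lies in $\Kq$. Conversely, the expected pattern of $(\xi_0,\ldots,\xi_{N-1})$ is a Fej\'er mean of $g$, and these means converge uniformly to $g$.

(b) Draw $f$ from $p$ and, independently, $\theta$ uniformly from $\T$. Given these, choose independent letters $\xi_n$ with mean $\cos(\pi/q)\e(nf+\theta)$, or with mean $\cos2\pi(nf+\theta)$ if $q=2$. The correlations are the required ones.
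\end{IEEEproof}

\subsection{Standard tools}
\begin{enumerate}
\item[(T1)] \emph{Van der Corput estimates}~\cite[Ch.~VIII]{Stein}, \cite[Chs.~IV--V]{Titchmarsh}. Let $\varphi$ be real and smooth on an interval, and let $A$ have supremum and total variation $O(1)$. Then $\int A\,\e(\varphi)$ is $O(\lambda^{-1/2})$ if $|\varphi''|\ge\lambda$, and $O(\lambda^{-1})$ if $\varphi'$ is monotone and $|\varphi'|\ge\lambda$. If $\varphi'$ is monotone and $|\varphi'|\le1-\delta$, then $\sum_n\e(\varphi(n))=\int\e(\varphi)+O_\delta(1)$. The sum of $\e(\beta n\pm n^2/(2N))$ over at most $N$ consecutive integers is $O(\sqrt N)$, uniformly in $\beta\in\R$.
\item[(T2)] \emph{Spencer's theorem}~\cite{Spencer,LM}. For $1\le s\le R$ and $\mathbf A\in[-1,1]^{R\times s}$, some $\mathbf u\in\{\pm1\}^s$ has $\|\mathbf{Au}\|_\infty=O(\sqrt{s\log(2R/s)})$.
\item[(T3)] \emph{Kahn's theorem}~\cite{Kahn}. For every $k$ and $\delta>0$ there is $\eta>0$ with the following property. Give the edges of a $k$-uniform hypergraph nonnegative weights with sum $t$. If the edges through any vertex weigh at most $1$ in total, and those through any two distinct vertices at most $\eta$, then there are at least $(1-\delta)t$ pairwise disjoint edges.
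\item[(T4)] \emph{Concentration.} A real function of independent variables that changes by at most $c_j$ with the $j$th variable deviates from its mean by $t$ with probability at most $2\exp(-2t^2/\sum c_j^2)$~\cite{McD}. A real martingale with increments bounded by $c$, and conditional variances summing to at most $V$, does so with probability at most $2\exp(-t^2/(2V+2ct))$~\cite{Freedman}.
\item[(T5)] \emph{Gaussian moments}~\cite{Pisier}. If $\boldsymbol\phi$ is a real Gaussian vector with covariance $\boldsymbol\Sigma$, $Q$ is Lipschitz, and $p\ge1$, then
\[
\|Q(\boldsymbol\phi)-\E Q(\boldsymbol\phi)\|_{L^p}\le C\sqrt p\;\bigl\|\,\|\boldsymbol\Sigma^{1/2}\nabla Q(\boldsymbol\phi)\|_2\bigr\|_{L^p}
\]
with an absolute constant $C$.
\end{enumerate}

\section{Attainable Patterns on a Finite Alphabet}\label{sec:finite}

\subsection{The main result}
Proposition~\ref{prop:K} confines every pattern to $\Kq$. For long sequences there is no other restriction.

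\begin{theorem}\label{thm:main}
Let $q\ge2$ and let $g$ be continuous on $\T$. Then
\[
\lim_{N\to\infty}\ \min_{\mathbf x\in\U^N}\ \max_{f\in\T}\bigl||X_N(f)|^2-g(f)\bigr|=0
\quad\Longleftrightarrow\quad g\in\Kq .
\]
\end{theorem}

For example, every even continuous density $g\ge\frac12$ is a uniform limit of binary patterns. For $q\ge3$, every continuous density $g\ge\sin^2(\pi/q)$ is a uniform limit of $q$-phase patterns.

\begin{remark}
The case $q=2$, $g=1$ is the theorem of~\cite{OAI2}, and our proof builds on the method of~\cite{OAI1,OAI2}. From those papers come the auxiliary polynomial on a torus, the spreading of its coefficients by products of linear forms, packing by hypergraph matchings, chirps of tapered curvature, the filling of gaps, and dyadic rounding. We prove the versions that we need. The new steps are Proposition~\ref{prop:seed}, which encodes an arbitrary process in the auxiliary polynomial, and Lemma~\ref{lem:pack}, which packs intervals whose locations follow prescribed distributions. The latter keeps each spectral line near the frequency at which its power is needed.
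\end{remark}

\subsection{Chirps, packing and rounding}
The first lemma provides chirps whose spectra have exactly constant modulus on an interval.

\begin{lemma}\label{lem:chirp}
Let $0<\delta<\frac18$ and $0<\eta<1$. There are $\mu\in[1-8\delta,1]$, a function $\chi:\R\to[0,1]$ vanishing outside $[\delta,1-\delta]$, a function $\Phi:\R\to\R$, and a smooth real $\Psi$ on $[-\frac\mu2,\frac\mu2]$ with $\delta\le\Psi'\le1-\delta$, such that for real $\lambda$ with $|\lambda|$ large,
\begin{align}
I_\lambda(t)&\triangleq|\lambda|^{1/2}\e\bigl(\tfrac{\sgn\lambda}8\bigr)\int_{-\mu/2}^{\mu/2}\e\bigl(\lambda(tu-\Psi(u))\bigr)\dd u=\chi(t)\e(\lambda\Phi(t))+O(\eta),&&t\in\R,\label{eq:I}\\
C_\lambda(t)&\triangleq|\lambda|^{-1/2}\e\bigl(\tfrac{\sgn\lambda}8\bigr)\sum_{|k|\le|\lambda|\mu/2}\e\bigl(kt-\lambda\Psi(k/\lambda)\bigr)=\chi(t)\e(\lambda\Phi(t))+O(\eta),&&t\in[0,1].\label{eq:C}
\end{align}
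The implied constants are absolute.
\end{lemma}

\begin{lemma}\label{lem:pack}
Let $(f_b)$ be finitely many random variables with values in a compact interval $J$. Suppose that $f_b$ has a density $p_b$ continuous on $J$, and that any two of the variables have a bounded joint density. Let $w_b>0$ satisfy $\sum_bw_bp_b<1$ on $J$. Then for every large $K$ there are outcomes $\omega_0,\ldots,\omega_{K-1}$ such that the closed intervals with centers $f_b(\omega_h)$ and lengths $w_b/K$ are pairwise disjoint and lie in the interior of $J$.
\end{lemma}

\begin{lemma}\label{lem:round}
If $\mathbf y\in\Pq^N$ and $\sum_n(1-|y_n|^2)\le\delta N$ with $\delta>0$, then some $\mathbf x\in\U^N$ satisfies $\|X_N-Y_N\|_\infty=O_q(\delta^{1/3})$.
\end{lemma}

These are proved in Appendices~\ref{app:chirp}, \ref{app:pack} and~\ref{app:round}.

\subsection{From a process to a polynomial on a torus}
For the rest of this section, $g\in\Kq$ is a strictly positive trigonometric polynomial, $\varepsilon>0$ is small, and implied constants depend only on $q$ and $g$.

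Call a trigonometric polynomial in variables $\theta_0,\theta_1,\ldots$ \emph{admissible} if its values lie within $O(\varepsilon)$ of $\Pq$, it is real when $q=2$, and each of its frequencies $a=(a_0,a_1,\ldots)$ is primitive with $a_1\equiv1\pmod q$. Two distinct frequencies can then be parallel only if $q=2$ and they are opposite.

\begin{proposition}\label{prop:seed}
There are an admissible $G$, an integer $M\ge1$ and $\sigma>0$ such that $|a_1|\sigma\le\varepsilon$ for all frequencies $a$, and
\begin{equation}\label{eq:seed}
\sum_a\frac{|\widehat G(a)|^2}{g(a_0/M)}\,k_{a_1}\Bigl(f-\frac{a_0}M\Bigr)=1+O(\varepsilon),\qquad f\in\T,
\end{equation}
where $k_j$ is the symmetric triangular probability density on $[-|j|\sigma,|j|\sigma]\subset\T$.
\end{proposition}
\begin{IEEEproof}
Let $s(\theta)=\e(\lfloor q\theta\rfloor/q)$. Its Fourier coefficients $\widehat s(j)$ vanish unless $j\equiv1\pmod q$, and they are $O(1/|j|)$. For $l\ge2$, consider the average $l^{-1}\sum_{j=0}^{l-1}s(\theta+j/l)$. It is $O(1/l)$, because $s$ has bounded variation and mean zero. It is also an average of $l$ letters that are not all equal. Hence its modulus is at most some $\rho<1$ depending only on $q$.

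Let $\tilde s$ be the Fej\'er mean of $s$ of order $D^2$, and put $S_0=\prod_{j=1}^D\tilde s(\theta_j)$. Then $S_0$ takes values in $\Pq$. Since $1-\|\tilde s\|_2^2=O(D^{-2}\log D)$, we have $\|S_0\|_2\to1$ as $D\to\infty$. The part of $S_0$ with frequencies in $l\Z^D$ is a product of $D$ Fej\'er means of the above average. It is therefore bounded by $\rho^D$, and it vanishes for $l>D^2$. By M\"obius inversion, deleting all nonprimitive frequencies changes $S_0$ by at most $D^2\rho^D$ at every point. Call the result $S$. Fix $D$ so large that $\|S-S_0\|_\infty\le\varepsilon$ and $\|S\|_2^2=1+O(\varepsilon)$, and put $\sigma=\varepsilon/D^2$.

For a word $\mathbf u\in\U^M$, define $U(\theta)=u_{\lfloor M\theta\rfloor}$ on $[0,1)$ and the measure $\nu=\sum_{j\in\Z}|\widehat U(j)|^2\delta_{j/M}$ on $\T$. Then
\[
\int\e(kf)\dd\nu(f)=\int U(\theta+k/M)\overline{U(\theta)}\dd\theta
\]
is the normalized periodic autocorrelation of $\mathbf u$. Let $\xi$ have spectral density $g$, and let $\mathbf u$ consist of $R$ independent copies of $(\xi_0,\ldots,\xi_{R-1})$. For each fixed $k$, this autocorrelation tends in probability to $\int g(f)\e(kf)\dd f$ as $R\to\infty$, by Chebyshev's inequality. So there are words along which $\nu\to g\dd f$ weakly, and then $k_j*\nu\to k_j*g=g+O(\varepsilon)$ uniformly for $0<|j|\le D^2$. Fix a word with $k_j*\nu=g+O(\varepsilon)$ for these $j$. Replace $U$ by a Fej\'er mean of high order. This keeps its values in $\Pq$ and preserves the estimate, as $\nu$ changes arbitrarily little in total variation.

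The polynomial $G=U(\theta_0)S(\theta_1,\ldots,\theta_D)$ is admissible, and
\[
\sum_a|\widehat G(a)|^2k_{a_1}(f-a_0/M)=\sum_{a_1,\ldots,a_D}|\widehat S(a_1,\ldots,a_D)|^2(k_{a_1}*\nu)(f)=g(f)+O(\varepsilon).
\]
In every nonzero term on the left, $g(a_0/M)=g(f)+O(\varepsilon)$. This gives \eqref{eq:seed}.
\end{IEEEproof}

Equation~\eqref{eq:seed} says that if each spectral line is widened until its height equals $g$, then the lines cover each part of the band about once. We now turn this into a disjoint covering.

\begin{proposition}\label{prop:tile}
There are an admissible $H$ on some $\T^d$, a vector $v\in\R^d$ and points $\omega_0,\ldots,\omega_{K-1}\in\T^d$ with the following properties. Here $b$ ranges over the frequencies of $H$, and $w_b\triangleq|b\cdot v|$.
\begin{enumerate}
\item[(i)] $w_b>0$ and $\sum_bw_b=1+O(\varepsilon)$.
\item[(ii)] The closed arcs with centers $b\cdot\omega_h$ and lengths $w_b/K$ are pairwise disjoint. They avoid $0$, and also $\frac12$ if $q=2$.
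\item[(iii)] $|\widehat H(b)|^2/w_b=g(f)+O(\varepsilon)$ for all $f$ in each arc belonging to $b$.
\end{enumerate}
\end{proposition}
\begin{IEEEproof}
Take $G$ from Proposition~\ref{prop:seed} and a vector $v_0$ orthogonal to none of its frequencies. Put
\[
c_a=\frac{|\widehat G(a)|^2}{g(a_0/M)\,|a\cdot v_0|}.
\]
If $q=2$, then $g$ is even and $c_{-a}=c_a$. List the frequencies, up to sign, as $a^1,\ldots,a^m$. They are pairwise nonparallel, so there are vectors $u_j$ with $a^l\cdot u_j=0$ exactly when $l=j$. Choose $u_j'$ with $a^j\cdot u'_j=c_{a^j}/\prod_{l\ne j}|a^j\cdot u_l|$, and let $v_j=u_j+\alpha u_j'$. For a sufficiently small fixed $\alpha>0$,
\begin{equation}\label{eq:prod}
\prod_{j=1}^m|a\cdot v_j|=(1+O(\varepsilon))\,\alpha c_a\quad\text{for all frequencies }a .
\end{equation}

Apply Lemma~\ref{lem:chirp} with $\delta=\varepsilon/m$ and with $\eta$ small in terms of $G$ and $\varepsilon$. For large $R$, define
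\[
H(\theta,t_1,\ldots,t_m)=\sum_a\widehat G(a)\e(a\cdot\theta)\prod_{j=1}^mC_{Ra\cdot v_j}(t_j).
\]
By \eqref{eq:C}, $H$ is within $\varepsilon$ of $\prod_j\chi(t_j)\cdot G\bigl(\theta+R\sum_j\Phi(t_j)v_j\bigr)$. Since also $C_{-\lambda}=\overline{C_\lambda}$, the polynomial $H$ is admissible.

Let $v$ be $v_0/(\alpha R^m)$, padded with zeros. Each frequency $b$ of $H$ extends a frequency $a$ of $G$, and \eqref{eq:prod} gives
\begin{equation}\label{eq:height}
|\widehat H(b)|^2=\frac{|\widehat G(a)|^2}{R^m\prod_j|a\cdot v_j|}=(1+O(\varepsilon))\,g(a_0/M)\,w_b .
\end{equation}
Moreover $\|C_\lambda\|_2^2\to\mu$ as $|\lambda|\to\infty$, and $\mu^m=1+O(\varepsilon)$. Hence, for large $R$,
\begin{equation}\label{eq:width}
\sum_{b\text{ extending }a}w_b=(1+O(\varepsilon))\frac{|\widehat G(a)|^2}{g(a_0/M)} .
\end{equation}

Consider the random point $\omega=(1/M,Z,0,\ldots,0)+Z'$ of $\T^d$. Here $Z\in[-\sigma,\sigma]$ has density $k_1$, and $Z'$ is independent and uniform in a small cube about $0$. The density $p_b$ of $b\cdot\omega$ is continuous, and it tends uniformly to $k_{a_1}(\cdot-a_0/M)$ as the cube shrinks. For a small enough cube we always have $\|b\cdot\omega-a_0/M\|\le2\varepsilon$, and \eqref{eq:seed} and \eqref{eq:width} give $\sum_bw_bp_b=1+O(\varepsilon)$. Multiply $v$ by a factor $1-O(\varepsilon)$ to make this sum less than $1$. Integrating the sum proves (i).

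The point $\omega$ has a bounded density. For nonparallel $b,b'$, the map $\omega\mapsto(b\cdot\omega,b'\cdot\omega)$ sends Haar measure on $\T^d$ to Haar measure on $\T^2$. So this pair also has a bounded density. If $q\ge3$, Lemma~\ref{lem:pack} with $J=[0,1]$ gives (ii). If $q=2$, apply it with $J=[0,\frac12]$ to the variables $\|b\cdot\omega\|$, one for each pair $\pm b$. Their densities are $p_b+p_{-b}$, and the required arcs are the resulting intervals and their mirror images. Finally, (iii) follows from \eqref{eq:height} once $K\ge1/\varepsilon$.
\end{IEEEproof}

\subsection{Synthesis of the sequence}
\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
Necessity follows from Proposition~\ref{prop:K}(a). By the same proposition, and because $1\in\Kq$, strictly positive trigonometric polynomials are dense in $\Kq$. It therefore suffices to approximate such a $g$ within $O(\varepsilon^{1/6})$ for all large $N$.

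Fix the data of Proposition~\ref{prop:tile}. Apply Lemma~\ref{lem:chirp} afresh, with $\delta=\varepsilon$ and $\eta K\sum_b|\widehat H(b)|\le\varepsilon$. We construct a function $T$ on $\T$ with $|T|=\sqrt g+O(\varepsilon)$ whose coefficients
\[
z_n\triangleq\sqrt N\int_\T T(f)\e(nf)\dd f
\]
lie near $\Pq$ for $0\le n<N$.

\emph{Step 1: the arcs.} Put $\lambda_b=N(b\cdot v)/K^2$. At $f=b\cdot\omega_h+(b\cdot v)u/K$ with $|u|\le\mu/2$, define
\[
T(f)=\frac{\widehat H(b)}{\sqrt{w_b}}\,\e\Bigl(\frac{\sgn\lambda_b}8-\lambda_b\bigl(hu+\Psi(u)\bigr)\Bigr),\qquad \tau(f)=\frac{h+\Psi'(u)}K\in(0,1).
\]
On these arcs, $|T|=\sqrt g+O(\varepsilon)$ and $T'=-2\pi iN\tau T$. If $q=2$, then $T(-f)=\overline{T(f)}$ and $\tau(-f)=\tau(f)$. Changing variables to $u$ shows that the arc $(h,b)$ contributes $\widehat H(b)\e(nb\cdot\omega_h)I_{\lambda_b}(Kn/N-h)$ to $z_n$. Write $Kn/N=h+t$ with $h$ an integer and $0\le t<1$. By \eqref{eq:I}, all arcs together contribute
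\[
\chi(t)\,H\bigl(n\omega_h+NK^{-2}\Phi(t)v\bigr)+O(\varepsilon),
\]
which is within $O(\varepsilon)$ of $\Pq$.

\emph{Step 2: the gaps.} Let $J=[0,1]$ if $q\ge3$, and $J=[0,\frac12]$ if $q=2$. The arcs leave finitely many gaps in $J$, with lengths $\ell_j>0$ and total length $\ell=O(\varepsilon)$. At the ends of $J$ prescribe $T=\sqrt g$ and $\tau=\frac12$. Choose disjoint closed intervals $Z_j\subset(0,1)$ of lengths $\ell_j/(2\ell)$, whose endpoints differ from the values of $\tau$ at the ends of the gaps. Extend $\tau$ continuously across the $j$th gap by three linear pieces, the middle one having range $Z_j$. The middle slope has modulus at least $1/(2\ell)$. Make the outer pieces so short that their slopes $s$, over all gaps, satisfy $\sum|s|^{-1/2}\le\varepsilon$. The function $\tau$ does not depend on $N$.

Let $\psi(f)=\int_0^f\tau$. On each arc, $T=A\,\e(-N\psi)$ with $A$ constant. Use this formula on the gaps too, interpolating $|A|$ and $\arg A$ linearly, with $\arg A$ changing by at most $\pi$. If $q=2$, extend $T$ and $\tau$ to $\T$ by the symmetries of Step~1, which makes every $z_n$ real. Now $T$ and $\tau$ are Lipschitz on $\T$, and $|T|=\sqrt g+O(\varepsilon)$ everywhere.

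By (T1), a linear piece of $\tau$ with slope $s$ contributes $O(|s|^{-1/2})$ to $z_n$. It contributes $o(1)$ as $N\to\infty$ if $n/N$ stays a fixed distance from its range. The $Z_j$ are separated, so for each $n$ the latter holds for all middle pieces but at most one. The gaps thus contribute $O(\sqrt\varepsilon)$, and for large $N$,
\begin{equation}\label{eq:near}
\dist(z_n,\Pq)=O(\sqrt\varepsilon),\qquad0\le n<N.
\end{equation}

\emph{Step 3: truncation and rounding.} Let $W:\R\to[0,1]$ be smooth, supported in $(0,1)$, and equal to $1$ on the range of $\tau$. The Lipschitz constants of $A$ and $\tau$ are bounded independently of $N$, so
\[
T(f-s/N)=T(f)\e(s\tau(f))+O_\varepsilon\bigl((|s|+s^2)/N\bigr),\qquad s\in\R.
\]
The Fourier series of $T$ converges absolutely. Writing $W(t)=\int\widehat W(s)\e(st)\dd s$, we obtain, uniformly in $f$,
\[
\frac1{\sqrt N}\sum_{n=0}^{N-1}W(n/N)z_n\e(-nf)=\int\widehat W(s)T(f-s/N)\dd s=T(f)+o(1).
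\]
By \eqref{eq:near}, the numbers $y_n=(1-C\sqrt\varepsilon)W(n/N)z_n$ lie in $\Pq$ for a suitable $C=O(1)$. They satisfy $|Y_N|=\sqrt g+O(\sqrt\varepsilon)$. Since $\int g=1$, Parseval's identity gives $\sum_n(1-|y_n|^2)=O(\sqrt\varepsilon N)$. Lemma~\ref{lem:round} then yields $\mathbf x\in\U^N$ with $|X_N|^2=g+O(\varepsilon^{1/6})$.
\end{IEEEproof}

\section{Flat-Top Beam Synthesis with $q$ Phases}\label{sec:flat}

\subsection{The trade-off and the main result}
For $0<\ell\le1$, define $\mathcal F_q(\ell)\triangleq\inf\{F(g):g\in\Kq,\ L(g)<\ell\}$, with $\inf\varnothing=\infty$.

\begin{corollary}\label{cor:trade}
Every $q$-phase sequence with $L_N<\ell$ has $F_N\ge\mathcal F_q(\ell)$, and
\[
\lim_{N\to\infty}\ \inf\{F_N:\mathbf x\in\U^N,\ L_N<\ell\}=\mathcal F_q(\ell).
\]
\end{corollary}
\begin{IEEEproof}
Every pattern lies in $\Kq$, and every $g\in\Kq$ is approached uniformly at all large lengths. The functionals $L$ and $F$ are continuous in the uniform norm where $L<1$.
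\end{IEEEproof}

The condition $F(g)\le\phi$ is equivalent to $\sqrt\gamma\,\|g\|_{L^2(\B)}\le\sqrt{1+\phi}\int_\B g$. Meeting a ripple and leakage specification is therefore a convex feasibility problem on $\Kq$.

Let $\Lambda_q\triangleq\inf\{\ell:\mathcal F_q(\ell)=0\}$ be the leakage needed for a ripple-free beam. The negative result of~\cite{Du} says that $\Lambda_q>0$. Proposition~\ref{prop:K}(b) gives $\Lambda_q\le(1-\gamma)\sin^2(\pi/q)$ for $q\ge3$, which is the usual quantization noise of order $q^{-2}$. The true order is smaller.

\begin{theorem}\label{thm:cubic}
Let $0<\varepsilon<1$.

(a) For every band $\B$ and all large $q$, some $g\in\Kq$ is constant on $\B$ and has $L(g)\le q^{-3+\varepsilon}$.

(b) There are $\gamma_0>0$ and $q_0$, depending only on $\varepsilon$, such that if $\gamma\le\gamma_0$ and $q\ge q_0$, then every $q$-phase sequence of every length satisfies
\begin{equation}\label{eq:lower}
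\sqrt{F_N}+q^{3+\varepsilon}L_N\ge1-\frac1{\pi\gamma q}.
\end{equation}
Consequently $\frac12q^{-3-\varepsilon}\le\Lambda_q\le q^{-3+\varepsilon}$ for each band with $\gamma\le\gamma_0$ and all large $q$.
\end{theorem}

\subsection{An ensemble with small leakage}
The carriers $\e(jn/q)$ need no quantization. We broaden each of them by changing its phase once in about $q$ samples, so that quantization errors occur only during the changes.

\begin{lemma}\label{lem:key}
For $1\le D\le q/4$ there is $\kappa\in\Kq$ with $\sum_{j=0}^{q-1}\kappa(f-j/q)=q$ for all $f$, whose tails
\[
t(f,w)\triangleq\frac1q\sum_{j:\,\|f-j/q\|\ge w}\kappa(f-j/q),\qquad0<w\le\tfrac12,
\]
satisfy
\begin{align}
t(f,w)&=O\bigl(1/(qw)\bigr),\label{eq:t1}\\
t(f,w)&=O_r\bigl((Dw)^{-2r}+Dq^{-3}\bigr)\quad\text{for integers $r\ge1$ with }w\ge2r/q.\label{eq:t2}
\end{align}
\end{lemma}

See Appendix~\ref{app:key} for the proof. Carriers close to the band edges will be given slower changes.

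\begin{IEEEproof}[Proof of Theorem~\ref{thm:cubic}(a)]
Implied constants may depend on $\varepsilon$ and $\gamma$. Let $d(f)=\dist(f,\B^c)$ and $w_l=2^lq^{-1+\varepsilon}$ for $l\ge0$. Put
\[
\beta=\max(0,1-w_0/d),\qquad\beta_l=\beta\cdot\max\bigl(0,1-|\log_2(d/w_l)|\bigr),
\]
both being zero where $d=0$. Then $\beta=\sum_l\beta_l$, and only the $O(\log q)$ indices with $w_l<1$ occur. Each $\beta_l$ is supported where $w_l/2\le d\le2w_l$ and has Lipschitz constant $O(1/w_l)$. Take $\kappa_l$ from Lemma~\ref{lem:key} with $D_l=q^\varepsilon/(4w_l)$, and define
\[
g_l(f)=\frac1q\sum_{j=0}^{q-1}\beta_l(j/q)\kappa_l(f-j/q),\qquad g_*=\sum_lg_l .
\]
By \eqref{eq:t2} with $r=\lceil2/\varepsilon\rceil$, the tail of $\kappa_l$ at $w=w_l/4$ is $O(D_lq^{-3})$. Integrating over $f$ gives the same bound for the mass of $\kappa_l$ outside $[-w_l/4,w_l/4]$. As $q^{-1}\sum_j\beta_l(j/q)=O(w_l)$, we find
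\begin{equation}\label{eq:mass}
\int_{\B^c}g_*=O(q^{-3+\varepsilon}\log q),\qquad\int_\T g_*=\frac1q\sum_j\beta(j/q)=\gamma-O(q^{-1+\varepsilon}\log q).
\end{equation}

Next we bound $g_*$ pointwise. If $d(f)\notin[w_l/4,4w_l]$, the tail bound gives $g_l(f)=O(q^{-2})$. For the remaining indices, of which there are at most five, the Lipschitz bound and \eqref{eq:t1} give
\[
|g_l(f)-\beta_l(f)|=O\Bigl(\frac1{w_l}\int_0^{1/2}\min\Bigl(1,\frac1{qw}\Bigr)\dd w\Bigr)=O\Bigl(\frac{\log q}{q\,d(f)}\Bigr).
\]
Such indices exist only if $d(f)\ge w_0/4$, and then $1-\beta(f)\ge q^\varepsilon/(4q\,d(f))$. Hence $g_*\le1+1/q$ everywhere when $q$ is large.

Choose a continuous $p\ge0$ that equals $1+1/q-g_*$ on $\B$ and has $\int_{\B^c}p\le q^{-3}$. By \eqref{eq:mass}, $\int p=O(q^{-1+\varepsilon}\log q)$. The function
\[
g_*+p+\tan^2(\pi/q)\int_\T p
\]
is constant and at least $1$ on $\B$, and its mass outside $\B$ is $O(q^{-3+\varepsilon}\log q)$. The set of patterns, and hence $\Kq$, is invariant under translation by $1/q$. With Proposition~\ref{prop:K}(b), this shows that the function is a nonnegative combination of elements of $\Kq$. Normalizing it, and running the argument with $\varepsilon/2$, proves (a).
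\end{IEEEproof}

\subsection{A lower bound for narrow beams}
We show that very small leakage forces most windows of length $q$ to be pure carriers.

\begin{IEEEproof}[Proof of Theorem~\ref{thm:cubic}(b)]
Implied constants are absolute. Assume $\gamma<\frac18$. Let $\xi$ be a stationary $q$-phase process with density $g=|X_N|^2$, let $f_0$ be the center of $\B$, and put $\zeta_n=\xi_n\e(-f_0n)$. Fix a Schwartz function $k$ with $0\le\widehat k\le1$, $\widehat k=1$ on $[-\frac12,\frac12]$, and $\widehat k$ supported in $(-1,1)$. The function
\[
y(t)=\sum_n\zeta_n\,\gamma k(\gamma(t-n))
\]
is $O(1)$, has spectrum in $[-\gamma,\gamma]$, and satisfies $\E|y(n)-\zeta_n|^2\le L_N$.

The function $\varrho=|y|^2-1$ has spectrum in $(-\frac14,\frac14)$, so the sampling formula gives $\varrho(t)=\frac12\sum_n\varrho(n)k((t-n)/2)$. Since $\varrho(n)=O(|y(n)-\zeta_n|)$, Minkowski's inequality yields $\E\sup_{[n,n+1]}|\varrho|^2=O(L_N)$. Put $\alpha=q^{-1-2\varepsilon}$. Outside an event of probability $O(q^{3+4\varepsilon}L_N)$,
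\begin{equation}\label{eq:good}
|y(n)-\zeta_n|\le\alpha\quad(0\le n\le q),\qquad|\varrho(t)|\le\alpha\quad(0\le t\le q).
\end{equation}

We claim that \eqref{eq:good} implies $\xi_q=\xi_0$. On $[0,q]$ write $y=|y|\e(\theta)$ with $\theta$ smooth. The function $B=\operatorname{Im}(y'\overline y)/(2\pi)$ has spectrum in $[-2\gamma,2\gamma]$. Bernstein's inequality gives $B^{(j)}=O(\gamma(4\pi\gamma)^j)$ for all $j\ge0$. Also $\theta'=B/|y|^2=B+O(\alpha)$. Choose integers $j_n$ with $\xi_n=\e(j_n/q)$ and $j_n/q=f_0n+\theta(n)+O(\alpha)$. Their differences are
\begin{equation}\label{eq:mn}
m_n\triangleq j_{n+1}-j_n=qf_0+q\int_n^{n+1}B+O(q\alpha),\qquad0\le n<q.
\end{equation}

Let $d=\lceil\varepsilon\log_2q\rceil$, and take $\gamma_0$ with $(4\pi\gamma_0)^\varepsilon\le\frac14$. By \eqref{eq:mn}, the $d$th differences of $(m_n)$ are $O(q(4\pi\gamma)^d+q2^d\alpha)=O(q^{-\varepsilon})$. They are integers, so they vanish for large $q$. Thus $m_n$ is a polynomial in $n$ of some degree $r<d$. For small $\gamma_0$ and large $q$, \eqref{eq:mn} also gives $|m_n-qf_0|\le q/4$.

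Suppose $r\ge1$. The $r$th difference of $(m_n)$ is a nonzero integer, so the $r$th difference with step $s=\lfloor(q-1)/r\rfloor$ has modulus at least $s^r$. That modulus is also at most $2^rq/4$, whence $(s/2)^r\le q/4$. This fails for $r=1$. It fails for $2\le r<d$ as well, since then $(s/2)^r\ge(q/(4d))^2>q$ for large $q$. Hence $m_n$ is constant and $j_q-j_0=qm_0$, which proves the claim.

It follows that $1-\operatorname{Re}\int g(f)\e(qf)\dd f=O(q^{3+4\varepsilon}L_N)$. On the other hand, split $g$ into its stopband part, its mean on $\B$, and its deviation from that mean. The Cauchy--Schwarz inequality gives
\[
\Bigl|\int g(f)\e(qf)\dd f\Bigr|\le L_N+\frac1{\pi\gamma q}+\sqrt{F_N}.
\]
Running the argument with $\varepsilon/5$ proves \eqref{eq:lower}.
\end{IEEEproof}

\section{Low Sidelobes with a Growing Alphabet}\label{sec:psl}

\subsection{The main result}
Independent uniform phases have sidelobes of mean zero, with fluctuations of size $\sqrt N$. We now build an ensemble whose mean sidelobes are still almost zero, but whose members stay close to one chirp. Its fluctuations are much smaller. Implied constants in this section are absolute.

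\begin{theorem}\label{thm:psl}
For all $N\ge2$ and $q\ge3$ there is $\mathbf x\in\U^N$ with
\[
\max_{0<k<N}|r_k(\mathbf x)|=O\Bigl(N^{1/4}\log N+\frac{\sqrt{N\log N}}q\Bigr).
\]
In particular, the peak sidelobe level $O(N^{1/4}\log N)$ is attained whenever $q\ge\max(3,N^{1/4})$.
\end{theorem}

\begin{remark}
Tapering a chirp and restoring unit modulus at random goes back to K\"orner~\cite{Korner} and Kahane~\cite{Kahane}, and deterministic phase predistortion of chirps is classical in radar~\cite{Cook}. A taper leaves a notch in the spectrum, and this notch alone produces sidelobes of order at least $\sqrt N$. The new step is to fill the notch with one sideband of a weak Gaussian phase modulation. The opposite sideband sweeps twice across the whole band and is almost white.
\end{remark}

We may assume that $N$ is large. Put $m=16\sqrt N\log N$ and $c_n=\e(n^2/(2N))$.

\begin{lemma}\label{lem:taper}
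There are weights $w_0,\ldots,w_{N-1}\in[0,1]$, with total variation $O(1)$ and $\sum_n(1-w_n)=O(m)$, such that $\mathbf s=(w_nc_n)$ satisfies
\[
|S_N(f)|^2\le1+1/N\quad(f\in\T),\qquad|r_k(\mathbf s)|\le1\quad(k\ge m).
\]
\end{lemma}

See Appendix~\ref{app:taper} for the proof. We set $w_n=0$ for all other $n$.

\subsection{Filling the spectral notch}
The function $h=1+1/N-|S_N|^2$ takes values in $[0,2]$. Its Fourier coefficients $\rho_k=\int h(f)\e(kf)\dd f$ satisfy
\begin{equation}\label{eq:rho}
|\rho_k|\le\rho_0=O(m/N),\qquad\rho_k=-r_k(\mathbf s)/N\quad(k\ne0).
\end{equation}
Let $(a_n)$ be a centered, circularly symmetric complex Gaussian process with $\E\,a_{n+k}\overline{a_n}=\rho_k$. It exists because $h\ge0$. Define
\[
\phi_n\triangleq a_n\overline{c_n}+\overline{a_n}c_n\in\R,\qquad z_n\triangleq w_nc_n\exp(i\phi_n),\qquad0\le n<N.
\]

\begin{proposition}\label{prop:mean}
$\E\,r_k(\mathbf z)=O(\log^2N)$ for $0<k<N$.
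\end{proposition}
\begin{IEEEproof}
Fix $k$. Put $u_n=c_{n+k}\overline{c_n}=c_k\e(kn/N)$ and $A_j=\sum_nw_{n+k}w_nu_n^j$. We have $\E\phi_n^2=2\rho_0$ and $\E\phi_{n+k}\phi_n=\rho_k\overline{u_n}+\overline{\rho_k}u_n$. Therefore
\[
\E\exp\bigl(i(\phi_{n+k}-\phi_n)\bigr)=\exp\bigl(-2\rho_0+\rho_k\overline{u_n}+\overline{\rho_k}u_n\bigr).
\]
Expand to first order, and use $A_1=r_k(\mathbf s)=-N\rho_k$ from \eqref{eq:rho}:
\begin{align*}
\exp(2\rho_0)\,\E\,r_k(\mathbf z)&=A_1+\rho_kA_0+\overline{\rho_k}A_2+O(N\rho_0^2)\\
&=\rho_k(A_0-N)+\overline{\rho_k}A_2+O(m^2/N).
\end{align*}
If $k\ge m$, then $|\rho_k|\le1/N$, and the first two terms are $O(1)$. If $0<k<m$, then $A_j=\sum_{n=0}^{N-1}u_n^j+O(m)$. Thus $A_0-N=O(m)$, and $A_2=O(m)$ because $0<2k<N$. In both cases the total is $O(m^2/N)=O(\log^2N)$.
\end{IEEEproof}

\begin{proposition}\label{prop:fluct}
$\E\max_{0<k<N}|r_k(\mathbf z)-\E\,r_k(\mathbf z)|=O(\sqrt{m\log N})$.
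\end{proposition}
\begin{IEEEproof}
Let $\boldsymbol\Sigma$ be the covariance matrix of $\boldsymbol\phi$. For $\mathbf v\in\mathbb C^N$, circular symmetry gives
\begin{equation}\label{eq:cov}
\|\boldsymbol\Sigma^{1/2}\mathbf v\|_2^2=\E\Bigl|\sum_nv_n\phi_n\Bigr|^2=\int h(f)\Bigl(\Bigl|\sum_nv_n\overline{c_n}\e(nf)\Bigr|^2+\Bigl|\sum_n\overline{v_nc_n}\e(nf)\Bigr|^2\Bigr)\dd f .
\end{equation}
In particular, $\boldsymbol\Sigma^{1/2}$ has operator norm at most $2$.

The gradient $\mathbf v(\boldsymbol\phi)$ of $r_k(\mathbf z)$ with respect to $\boldsymbol\phi$ has entries $i(z_n\overline{z_{n-k}}-z_{n+k}\overline{z_n})$. Hence $\|\mathbf v(\boldsymbol\phi)-\mathbf v(\mathbf0)\|_2\le4\|\boldsymbol\phi\|_2$. The vector $\mathbf v(\mathbf0)$ is $\e(kn/N)$ times a sequence with supremum and total variation $O(1)$. For this vector, partial summation and (T1) bound both sums in the integrand of \eqref{eq:cov} by $O(\sqrt N)$. The integral is then $O(N\rho_0)=O(m)$. Consequently
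\[
\|\boldsymbol\Sigma^{1/2}\mathbf v(\boldsymbol\phi)\|_2=O(\sqrt m+\|\boldsymbol\phi\|_2).
\]

Take $p=\log N$. Since $\E\|\boldsymbol\phi\|_2^2=2N\rho_0$, applying (T5) to $\|\boldsymbol\phi\|_2$ shows that its $L^p$ norm is $O(\sqrt m+\sqrt p)=O(\sqrt m)$. Applying (T5) to $r_k(\mathbf z)$ now gives $\|r_k-\E r_k\|_{L^p}=O(\sqrt{mp})$. Taking the maximum over $k$ costs a factor of at most $N^{1/p}=O(1)$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:psl}]
By Propositions~\ref{prop:mean} and~\ref{prop:fluct}, some realization of $\mathbf z$ has all sidelobes $O(N^{1/4}\log N)$. Fix it, and put $\mathbf y=\cos(\pi/q)\mathbf z\in\Pq^N$. Choose independent letters $x_n\in\U$ with $\E x_n=y_n$. For $0<k<N$,
\[
r_k(\mathbf x)-r_k(\mathbf y)=\sum_n\Bigl[(x_n-y_n)\overline{x_{n-k}}+y_{n+k}\overline{(x_n-y_n)}\Bigr].
\]
The summands are martingale differences bounded by $4$. Their conditional variances sum to at most $4\sum_n(1-|y_n|^2)=O(m+N/q^2)$. Apply (T4) to the real and imaginary parts, and take a union bound over $k$. With positive probability, all these sums are $O(\sqrt{(m+N/q^2)\log N})$. This proves the theorem.
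\end{IEEEproof}

\section{Conclusion and Future Directions}\label{sec:end}
For a fixed phase alphabet, one long sequence can reproduce the average pattern of any ensemble, and these averages and their limits are the only attainable patterns. This determines the limiting ripple--leakage trade-off and leads to a cubic law in the number of phases for narrow beams. For growing alphabets, a concentrated ensemble lowers the exponent of the peak sidelobe level from $1/2$ to $1/4$. Three problems remain open.
\begin{enumerate}
\item Find explicit sequences and useful convergence rates in Theorem~\ref{thm:main}.
\item Evaluate $\Lambda_2$ and $\Lambda_4$, and find the exact decay exponent of $\Lambda_q$ for a band of fixed width.
\item Decide whether unimodular sequences can have peak sidelobe level $O(N^\alpha)$ with $\alpha<1/4$.
\end{enumerate}

\appendices
\section{Proof of Lemma~\ref{lem:chirp}}\label{app:chirp}
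\begin{IEEEproof}
On $[\delta,1-\delta]$ choose a smooth $\chi$ with values in $[\eta,1]$. Let it equal $1$ on $[4\delta,1-4\delta]$, and $\eta$ on $[\delta,3\delta]\cup[1-3\delta,1-\delta]$. Put $\mu=\int\chi^2$. Choose $\Phi$ with $\Phi''=\chi^2$ so that $\Phi'$ maps $[\delta,1-\delta]$ onto $[-\frac\mu2,\frac\mu2]$. Extend $\chi$ and $\Phi$ by zero. At $u=\Phi'(t)$ define $\Psi(u)=tu-\Phi(t)$, so that $\Psi'(u)=t$ and $\Psi''(u)=\chi(t)^{-2}$.

For $t\in[2\delta,1-2\delta]$, the phase $tu-\Psi(u)$ has the single critical point $u=\Phi'(t)$. This point stays in a compact subset of $(-\frac\mu2,\frac\mu2)$, and the critical value is $\Phi(t)$. Stationary phase~\cite[Ch.~VIII]{Stein} gives $I_\lambda(t)=\chi(t)\e(\lambda\Phi(t))+o(1)$ uniformly.

For all other $t$ we have $\chi(t)\le\eta$. By (T1), the two end pieces of the integral, where $\Psi''=\eta^{-2}$, contribute $O(\eta)$ to $I_\lambda(t)$. On the middle piece $|t-\Psi'|\ge\delta$, so it contributes $o(1)$. This proves \eqref{eq:I}.

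For $t\in[0,1]$, the phase in \eqref{eq:C} has the monotone derivative $t-\Psi'(k/\lambda)$, of modulus at most $1-\delta$. Replacing the sum by an integral as in (T1) gives $C_\lambda(t)=I_\lambda(t)+O_\delta(|\lambda|^{-1/2})$.
\end{IEEEproof}

\section{Proof of Lemma~\ref{lem:pack}}\label{app:pack}
\begin{IEEEproof}
Choose $\kappa>0$ with $(1+\kappa)^2\sum_bw_b(p_b+\kappa)\le1$ on $J$. Divide $J$ into $n=\lfloor K/S\rfloor$ equal segments $J_j$, where $S$ is a large constant. Let $m_{b,j}$ be the value of $p_b+\kappa$ at the midpoint of $J_j$. For large $K$, we have $p_b\le m_{b,j}$ on $J_j$.

\emph{Random cells.} Independently for each $j$, give $J_j$ the label $b$ with probability $(1+\kappa)^2w_bm_{b,j}$, and no label otherwise. If its label is $b$, lay down a uniformly shifted grid of mesh $(1+\kappa)w_b/K$. The grid intervals contained in $J_j$ are the \emph{cells} of type $b$. The \emph{core} of a cell is the concentric open interval of length $\kappa w_b/K$.

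Define $\varphi_b$ to be $1/(\kappa(1+\kappa)w_bm_{b,j})$ on the cores of type $b$ in $J_j$, and zero elsewhere. These functions are bounded independently of $K$. At each point, the mean of $\varphi_b$ over the random cells is at most $1$. It equals $1$ unless the point is within $(1+\kappa)w_b/K$ of the end of a segment.

\emph{Weights.} Let $\mathcal E$ be the event that the $f_b$ lie in distinct segments. To each tuple $(C_b)$, consisting of one cell of each type, give the weight
\[
K\,\E_\omega\Bigl[\mathbf1_{\mathcal E}\prod_b\varphi_b(f_b)\mathbf1_{C_b}(f_b)\Bigr],
\]
where $\E_\omega$ averages over the $f_b$ only. The tuples of positive weight are the edges of a hypergraph on the cells. Because the pair densities are bounded, the edges through two distinct cells weigh $O(1/K)$ in total.

Different segments are independent, and $\mathcal E$ fails with probability $O(1/n)$. So the mean total weight is at least $K(1-O(1/S)-O(1/n))$, with constants independent of $S$. Fix $S$ so that this is at least $(1+\kappa)^{-1/4}K$ for large $K$. Changing the cells of one segment alters the total weight by $O(1)$. By (T4), the total exceeds $(1+\kappa)^{-1/3}K$ with probability tending to $1$.

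Now condition on the cells in $J_j$, and let $C$ be one of them, of type $b$. The weight of the edges through $C$ has conditional mean at most
\[
K\cdot\frac1{\kappa(1+\kappa)w_bm_{b,j}}\cdot\frac{\kappa w_b}K\,m_{b,j}=\frac1{1+\kappa}.
\]
Changing another segment alters this weight by $O(1/K)$, again by the pair densities. By (T4), it exceeds $(1+\kappa)^{-2/3}$ with probability exponentially small in $K$. There are $O(K)$ segments, each with $O(1)$ cells, so with probability tending to $1$ no cell exceeds this bound.

\emph{Matching.} Fix cells with both properties and multiply all weights by $(1+\kappa)^{2/3}$. The total weight is then at least $(1+\kappa)^{1/3}K$, and (T3) supplies $K$ disjoint edges when $K$ is large. Each has positive weight, so some outcome $\omega_h$ puts every $f_b$ in the core of the corresponding cell. The interval of length $w_b/K$ centered there lies in the interior of that cell.
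\end{IEEEproof}

\section{Proof of Lemma~\ref{lem:round}}\label{app:round}
\begin{IEEEproof}
Write $y_n$ as the mean of a probability vector $p_n$ on $\U$. Fix a most likely letter $u_n$, so that $p_n(u_n)\ge1/q$. The identity
\[
1-|y_n|^2=\frac12\sum_{u,u'}p_n(u)p_n(u')|u-u'|^2
\]
shows that the defect $\Delta=\sum_n(1-p_n(u_n))$ is $O_q(\delta N)$. By moving a little mass to $u_n$, make all probabilities multiples of $2^{-I}$. For large $I$, this changes $Y_N$ by at most $\delta^{1/3}$.

Suppose that all probabilities are multiples of $2^{-j}$, with $j\ge1$. For each $n$, an even number of them are odd multiples. Let $d_n$ equal $2^{-j}$ on half of those letters, $-2^{-j}$ on the other half, and zero elsewhere. Both $p_n\pm d_n$ are probability vectors with entries in $2^{1-j}\Z$. If $d_n\ne0$, then $1-p_n(u_n)\ge2^{-j}$. So the number $s$ of such indices is at most $\min(N,2^j\Delta)$.

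If $s>0$, choose the signs by (T2), applied to the real and imaginary parts of the change in $Y_N$ at $8N$ equally spaced frequencies. By Bernstein's inequality, these samples control the supremum up to a constant factor. The change in $Y_N$ is therefore
\[
O_q\Bigl(2^{-j}\sqrt{\tfrac sN\log\tfrac{32N}s}\Bigr)=O_q\bigl(2^{-j}(s/N)^{1/3}\bigr)=O_q\bigl(2^{-2j/3}\delta^{1/3}\bigr).
\]
Reversing all signs if necessary, we ensure that $\Delta$ does not increase. After the steps $j=I,\ldots,1$, every $p_n$ is a point mass, and the errors sum to $O_q(\delta^{1/3})$.
\end{IEEEproof}

\section{Proof of Lemma~\ref{lem:key}}\label{app:key}
\begin{IEEEproof}
Divide $\R$ into intervals of length $q/4$ with a uniform random offset, and assign independent uniform letters to the intervals. During the first $D$ time units of each interval, let $z(t)$ turn counterclockwise, by less than a full turn, from the previous letter to the current one. Let its phase follow a rescaled copy of one fixed smooth monotone step. For the rest of the interval keep $z$ constant. Then $z^{(r)}=O_r(D^{-r})$ and $\E|z'(t)|=O(1/q)$.

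Obtain $\xi_n\in\U$ by rounding the phase of $z(n)$ down. The pair $(\xi_n,z(n))$ is stationary. Rounding errors occur only during turns, so $\E|\xi_n-z(n)|^2=O(Dq^{-3})$. Given the offset, each $\xi_n$ has mean zero by rotational symmetry, and $\xi_0,\xi_k$ are independent for $|k|\ge q/2$. Thus the spectral density $\kappa$ of $\xi$ is a trigonometric polynomial of degree less than $q/2$. The average of a trigonometric polynomial of degree less than $q$ over $q$ equally spaced points equals its integral. This proves the first assertion.

Let $m=\lceil1/w\rceil$ and $Q(f)=1-\frac1m\sum_{l=0}^{m-1}\e(lf)$. Then $|Q(f)|\le\min(2,m|1-\e(f)|)$ for all $f$, and $|Q(f)|\ge\frac12$ when $\|f\|\ge w$. If $w\ge2r/q$, then $|Q|^{2r}\kappa$ has degree less than $q$, and so
\[
t(f,w)\le4^r\int|Q|^{2r}\kappa .
\]
The integral is the power of $\xi$ after the filter $Q^r$. The sequence $z(n)$ has $r$th differences $O_r(D^{-r})$, so its filtered power is $O_r((m/D)^{2r})$. The filtered power of $\xi_n-z(n)$ is $O_r(Dq^{-3})$. This proves \eqref{eq:t2}.

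For $r=1$, the integral is at most
\[
\max_{0\le l<m}\E|\xi_l-\xi_0|^2\le2\max_{0\le l<m}\E|\xi_l-\xi_0|=O(m/q).
\]
This gives \eqref{eq:t1} for $w\ge2/q$. For smaller $w$ it follows from $t\le1$.
\end{IEEEproof}

\section{Proof of Lemma~\ref{lem:taper}}\label{app:taper}
\begin{IEEEproof}
For $\operatorname{Re}\zeta>0$, let $G_\zeta(t)=\zeta^{-1/2}\exp(-\pi t^2/\zeta)$, which has integral $1$. Put $V=16N\log N$, so that $m^2=V^2/N$ and $m^2/V=16\log N$. Let $I=[2m,N-2m]$, $w=\mathbf1_I*G_V$, and $w_n=w(n)$. The stated bounds on the weights are immediate. Also $\sum w(n)=O(N^{-6})$ over the integers outside $[m,N-m]$. We may therefore sum over all of $\Z$ below, with error $O(N^{-6})$.

\emph{The spectrum.} Put $\zeta=V+iN$. Completing the square and evaluating a Gaussian integral gives
\begin{equation}\label{eq:fresnel}
\Bigl|\int w(t)\e\bigl(t^2/(2N)-ft\bigr)\dd t\Bigr|=\sqrt N\,\Bigl|\int_{Nf-I}G_\zeta(t)\dd t\Bigr|,\qquad f\in\R.
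\end{equation}
Since $|G_\zeta(t)|\le V^{-1/2}\exp(-\pi t^2/(2V))$, the integral of $|G_\zeta|$ over $|t|>m/2$ is $O(N^{-6})$. For $|t|\le m/2$,
\[
\arg G_\zeta(t)=-\tfrac12\arg\zeta+\pi t^2N/|\zeta|^2\in[-\pi/4,\pi/4].
\]
Two numbers $z_1,z_2$ in this sector satisfy $|z_1|\le|z_1+z_2|$. Apply this to the integrals of $G_\zeta$ over a subset of $[-m/2,m/2]$ and over its complement in that interval. It follows that the integral of $G_\zeta$ over any measurable set has modulus at most $1+O(N^{-6})$.

For $f\in[0,1)$, the sets $N(f+j)-I$ with $j\in\Z\setminus\{0\}$ are disjoint and miss $[-m/2,m/2]$. Poisson summation and \eqref{eq:fresnel} therefore give $|S_N(f)|\le1+O(N^{-6})$.

\emph{The distant sidelobes.} We have $|r_k(\mathbf s)|=|\sum_nw_{n+k}w_n\e(kn/N)|$. If $k>N-m$, only indices $n<m$ occur, and the sum is $O(N^{-6})$. Now let $m\le k\le N-m$. Since $|\widehat w(\xi)|\le N\exp(-\pi V\xi^2)$, the Fourier transform of $w(\cdot+k)w$ is bounded by $N^2\exp(-\pi V\xi^2/2)$. Poisson summation evaluates it on $\Z-k/N$. There $|\xi|\ge m/N$, and $Vm^2/N^2=(16\log N)^3$. The sum is again $O(N^{-6})$.
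\end{IEEEproof}

\end{document}
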